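\documentclass[10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{Green functions of absorbed random walks in $(\mathbb{Z}_{+})^{2}$\\
with non-zero drift, by the ballot formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Kurkova and Raschel on the Green
functions of small-step random walks with non-zero drift, killed on the
boundary of the quadrant. One asymptotic formula, with a uniform remainder, is
shown to cover both the interior directions and the paths tangent to an axis.
It is obtained from the ballot formula and a single Fourier integral, with no
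analytic continuation, no deformation of contours and no limit theorem for
conditioned walks. The asymptotic of the absorption probabilities is deduced.
\end{abstract}

\noindent{\it AMS Subject Classification: primary 60G50, 60J45; secondary 60G40, 60J50.}

\section{Introduction}

The behavior at infinity of the Green functions of a transient Markov chain
determines its Martin boundary, and with it the ways of conditioning the chain
in Doob's sense. For homogeneous walks in $\mathbb{Z}^{d}$ with a drift, this
behavior was found by Ney and Spitzer~\cite{NS}. If the walk is killed on
leaving a cone, their formula gets multiplied by a survival probability. This
factor vanishes in the directions of the boundary, which therefore call for a
finer analysis.

In~\cite{KR}, Kurkova and Raschel carry out this analysis for walks with small
steps in the quadrant, and find the asymptotic of the Green functions along
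every path to infinity. Following~\cite{FIM}, they uniformize an elliptic curve
and continue on it the generating functions of the absorption probabilities.
They treat the interior directions (Theorem~24 of~\cite{KR}\footnote{All
numbers refer to the 2009 arXiv version of~\cite{KR}.}) with the saddle-point
contours of~\cite{Ma} and~\cite{KM}. The directions of the axes (Theorem~26)
need a second construction, because the saddle-point then runs into a branch
point.

Related questions have been approached by other methods. In~\cite{IL},
Ignatiouk-Robert and Loree identify the Martin compactification, for unbounded
jumps, by comparing the quadrant with a half-plane and using large deviations
and a ratio limit theorem. In~\cite{I1}, Ignatiouk-Robert obtains the exact
asymptotic in the interior directions of any cone by multidimensional Fourier
analysis; see also~\cite{I2} for partially homogeneous walks in the quadrant.
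Hoang, Raschel and Tarrago~\cite{HRT} reach the boundary directions for the
so-called singular walks, through local limit theorems for walks conditioned to
stay in a half-plane. Nguyen and Wachtel~\cite{NW} prove conditioned local limit
theorems in the quadrant when the drift is parallel to an axis.

Our purpose is to give an elementary proof of Theorems~24 and~26 of~\cite{KR},
with their constants and remainders. We consider a Markov chain on
$(\mathbb{Z}_{+})^{2}$ subject to the following hypotheses.
\begin{itemize}
\item[(H1)] {\it From any state with positive coordinates, the chain jumps by
            $(k,l)$ with a probability $p_{kl}$ that is the same for all these states.}
\item[(H2)] {\it Only jumps with $k,l\in\{-1,0,1\}$ occur.}
\item[(H3)] {\it The chain stops at its first visit to one of the axes.}
\item[(H4)] {\it Among any three consecutive terms of the cyclic sequence
            $p_{11}$, $p_{10}$, $p_{1-1}$, $p_{0-1}$, $p_{-1-1}$, $p_{-10}$,
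            $p_{-11}$, $p_{01}$, one at least is positive.}
\item[(M)]  {\it The drift $\sum_{k,l}(k,l)p_{kl}$ is not zero.}
\end{itemize}
In~\cite{KR} both coordinates of the drift are supposed positive; we shall not
need this. Fix an initial state $(n_{0},m_{0})$ with $n_{0},m_{0}\geq 1$. For
$i,j\geq 1$, let $G_{i,j}$ be the expected number of visits to $(i,j)$, and let
$h_{i}$, $\tilde h_{j}$, $h_{00}$ be the probabilities that the chain stops at
$(i,0)$, $(0,j)$, $(0,0)$. Put $h(x)=\sum_{i\geq1}h_{i}x^{i}$ and
$\tilde h(y)=\sum_{j\geq1}\tilde h_{j}y^{j}$. The initial state is added as a
superscript when necessary.

The idea of the proof is the following. Among the unconstrained paths from
height $m$ to the point $(i,j)$ that go down exactly $D$ times, the weighted
proportion of those touching the horizontal axis is exactly
$\binom{D}{m}/\binom{D+j}{m}$. This is the ballot formula, and it holds without
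any symmetry of the $p_{kl}$. So the whole effect of the axis is known once we
know the size of $D$, and this is a question about the \emph{free} walk, for
which the horizontal direction is in no way special.

The ingredients, taken one by one, are not new. The exponential change of
measure is that of~\cite{NS}. The comparison with the half-plane is taken
from~\cite{IL} and is also used in~\cite{HRT} and~\cite{NW}. The probabilistic
meaning of $h(x)+\tilde h(y)+h_{00}$, and the way of proving that a harmonic
function is positive by looking first at remote states, are standard,
see~\cite{IL}, \cite{Du} and~\cite{NW}. Cutting a path at its first passages
through the columns is a classical renewal argument, used for Green functions
along a boundary by Foley and McDonald~\cite{FM}. What we add is the reduction
to the number of descents, and the uniform estimate that results from it. No
statement of the papers above is used in the proofs. We rely only on textbook
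facts about one-dimensional walks, such as the reflection principle, Wald's
identities and Hoeffding's inequality.

Section~\ref{approach} contains three lemmas. In Section~\ref{green} we deduce
from them Theorem~\ref{main}, which gives $G_{i,j}$ up to a relative error
$\OO(1/i)$, uniformly in $1\leq j\leq Ki$. Theorems~24 and~26 of~\cite{KR} are
its particular cases, Corollaries~\ref{interior} and~\ref{axis}; the printed
statement of the former needs small corrections, listed in
Remark~\ref{compare}. Section~\ref{absorption} deals with $h_{i}$ as
$i\to\infty$. The paper~\cite{KR} also expresses $h$ and $\tilde h$ as integrals
involving elliptic functions. That is a separate result, which we neither use
nor prove again.

\section{Probabilistic approach}\label{approach}

\subsection{A change of measure}\label{tilt}

Call $(k,l)$ a \emph{step} if $p_{kl}>0$; it is an \emph{ascent} if $l=1$ and a
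\emph{descent} if $l=-1$. By (H4), every open half-plane bounded by a line
through the origin contains a step. Put $\varrho=2$ if
$p_{10}=p_{01}=p_{-10}=p_{0-1}=0$, and $\varrho=1$ otherwise. The steps generate
the group $\{(k,l):k+l\in\varrho\mathbb{Z}\}$. Indeed, if $\varrho=2$ the four
diagonal vectors are steps, and if $\varrho=1$ a unit step along an axis and any
step off that axis form a basis of $\mathbb{Z}^{2}$. A point $(i,j)$ is
\emph{admissible} if $i+j\equiv n_{0}+m_{0}$ modulo $\varrho$. The other points
are never visited.

Let $P(x,y)=\sum p_{kl}x^{k}y^{l}$ and $\phi(u,v)=P(e^{u},e^{v})$. By (H4),
$\phi$ has a positive definite Hessian and tends to infinity at infinity. By
(M), its minimum is less than $\phi(0,0)=1$. Hence $\{\phi=1\}$ is a smooth
closed convex curve with non-vanishing curvature. For $t\in[0,\infty]$, let
$(\ln s_{x}(t),\ln s_{y}(t))$ be the point of this curve at which the gradient
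of $\phi$ is a positive multiple of $(1,t)$, or of $(0,1)$ if $t=\infty$. The
functions $s_{x}$ and $s_{y}$ are smooth on $[0,\infty[$. On $[0,\infty]$, the
first is strictly decreasing and the second strictly increasing. As
in~\cite{KR}, we write $x_{3}=s_{x}(0)$ and $y_{3}=s_{y}(\infty)$.

\medskip
\noindent\textbf{Notation.}
For $t\in[0,\infty[$, write $x=s_{x}(t)$, $y=s_{y}(t)$ and
$q_{kl}=p_{kl}x^{k}y^{l}$. Then $q$ is a probability distribution, with mean
$(\mu,\mu t)$ for some $\mu>0$. Let $q_{\pm}=\sum_{k}q_{k,\pm1}$, so that
$q_{+}-q_{-}=\mu t$, and
\begin{equation}\label{constants}
  \delta=\frac{q_{-}}{\mu},\qquad
  r=\frac{q_{-}}{q_{+}}=\frac{\delta}{\delta+t},\qquad
  \sigma^{2}=\frac1\mu\sum_{k,l}(l-tk)^{2}q_{kl},\qquad
  C(t)=\frac{1}{\mu\sigma\sqrt{2\pi}}.
\end{equation}
All these quantities are smooth positive functions of $t\in[0,\infty[$, the
value $t=0$ included. Finally, let
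\[
  F(t)=x^{n_{0}}y^{m_{0}}-h(x)-\tilde h(y)-h_{00}.
\]

\begin{lem}\label{lemF}
The series in $F(t)$ converge,
$\tilde h(y_{3})\leq s_{x}(\infty)^{n_{0}}y_{3}^{m_{0}}$, and
\begin{equation}\label{F}
  F(t)=x^{n_{0}}y^{m_{0}}(1-r^{m_{0}})-\sum_{m\geq1}\tilde h_{m}y^{m}(1-r^{m}).
\end{equation}
\end{lem}

\begin{proof}
Let $x',y'>0$ satisfy $P(x',y')=1$. Replacing $p_{kl}$ by
$p_{kl}x'^{k}y'^{l}$ multiplies the probability of every path from
$(n_{0},m_{0})$ to $(i,j)$ by $x'^{\,i-n_{0}}y'^{\,j-m_{0}}$. Therefore
\[
  \big(h(x')+\tilde h(y')+h_{00}\big)\big/\big(x'^{\,n_{0}}y'^{\,m_{0}}\big)
\]
is the probability that the modified walk is absorbed. It is at most $1$, which
gives the first two claims. Now take $(x',y')=(x,ry)$. Compared with $q$, this
choice exchanges the total weights $q_{+}$ and $q_{-}$ of ascents and descents.
So $P(x,ry)=1$, and the ordinate of the modified walk is a non-constant walk with
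mean $-\mu t\leq0$. Absorption is then certain, that is,
$h(x)+h_{00}=x^{n_{0}}(ry)^{m_{0}}-\tilde h(ry)$. This is~(\ref{F}).
\end{proof}

\subsection{The ballot formula}

Fix $i,j\geq1$ and take $t=j/i$. For $m\geq1$, let $\Omega_{n,m}$ be the set of
all finite paths in $\mathbb{Z}^{2}$ that start at $(n,m)$ and end at $(i,j)$.
For a path $\omega$, let $q(\omega)$ be the product of the $q_{kl}$ over its
steps, and $D(\omega)$ the number of its descents. Let $H_{n,m}$ be the sum of
$q(\omega)$ over the paths of $\Omega_{n,m}$ that avoid the horizontal axis.

\begin{lem}\label{ballot}
We have
\[
  H_{n,m}=\sum_{\omega\in\Omega_{n,m}}q(\omega)\big(1-\Pi(D(\omega))\big),
  \qquad\text{where}\quad
  \Pi(u)=\prod_{l=0}^{m-1}\frac{u-l}{u-l+j}.
\]
\end{lem}

\begin{proof}
A path of $\Omega_{n,m}$ with $D$ descents has $A=D+j-m\geq0$ ascents.
Permuting its steps changes neither its weight nor its endpoint. Hence, for
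given $D$, the $\binom{A+D}{D}$ possible orders of ascents and descents all
carry the same total weight. The order alone decides whether the axis is
touched. By the reflection principle~\cite[III.1]{Fe}, the $\pm1$ paths of
length $A+D$ from $m$ to $j$ that touch $0$ are as many as the $\pm1$ paths of
this length from $-m$ to $j$, namely $\binom{A+D}{D-m}$. Finally,
$\binom{A+D}{D-m}/\binom{A+D}{D}=\Pi(D)$, both sides being zero if $D<m$.
\end{proof}

Note that $\Pi(\delta i)$ is close to $r^{m}$, by~(\ref{constants}). The next
lemma says that $\delta i$ is the typical value of $D$.

\subsection{The number of descents of a free path}\label{free}

\noindent\textbf{Notation.}
Fix $K>0$. In Subsections~\ref{free} and~\ref{uniform}, $i$ is large,
$1\leq j\leq Ki$, $t=j/i$, $0\leq n\leq n_{0}$, $m\geq1$, and the points $(i,j)$
and $(n,m)$ are admissible. The constants in $\OO(\cdot)$ depend only on the
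$p_{kl}$, $K$, $n_{0}$ and $m_{0}$. The imaginary unit is written $\imath$.

\begin{lem}\label{local}
If $m\leq\sqrt i$ and $\lambda\in[-1/\sqrt i,1/\sqrt i]$, then
\begin{equation}\label{laplace}
  \sum_{\omega\in\Omega_{n,m}}q(\omega)e^{\lambda(D(\omega)-\delta i)}
  =\frac{\varrho\,C(t)}{\sqrt i}
  \left(1+\OO\Big(\frac{m^{2}}{i}+i\lambda^{2}\Big)\right).
\end{equation}
\end{lem}

\begin{proof}
This is the usual proof of the one-dimensional local limit theorem. Let
$(X_{N},Y_{N})$ be the walk in $\mathbb{Z}^{2}$ with step distribution $q$
started at the origin, $D_{N}$ its number of descents up to time $N$, and $T$
the first time at which $X_{N}=1$. Wald's identities give $\mathbb{E}[T]=1/\mu$,
then $\mathbb{E}[Y_{T}]=t$, $\mathbb{E}[D_{T}]=\delta$ and, applied to the
centered walk $Y_{N}-tX_{N}$, $\mathbb{E}[(Y_{T}-t)^{2}]=\sigma^{2}$. Define
\[
  f(\theta,\lambda)=\mathbb{E}\big[e^{\imath\theta(Y_{T}-t)+\lambda(D_{T}-\delta)}\big],
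  \qquad
  R(\theta,\lambda)=\mu\sum_{N\geq0}
  \mathbb{E}\big[e^{\imath\theta Y_{N}+\lambda D_{N}};X_{N}=0\big].
\]
A walk with steps in $\{-1,0,1\}$ and mean $\mu>0$ visits its starting point
$1/\mu$ times on average, so $R(0,0)=1$. We have $|Y_{N}|,D_{N}\leq N$ and, by
Hoeffding's inequality,
$\mathbb{P}(T>N)\leq\mathbb{P}(X_{N}\leq0)\leq e^{-N\mu^{2}/2}$. Hence $f$, $R$
and all their derivatives in $(\theta,\lambda)$ are jointly continuous in
$t\in[0,K]$, $\theta\in\mathbb{R}$ and $\lambda$ in a fixed neighborhood of $0$.

Consider the paths from $(n,m)$ that end at any point $(i,j')$ of the column $i$,
and cut them at their first visits to the columns $n+1,\ldots,i$. This gives
\[
  \mu\sum_{\omega}q(\omega)e^{\imath\theta(j'-j)+\lambda(D(\omega)-\delta i)}
  =e^{\imath\theta(m-nt)-\lambda n\delta}f(\theta,\lambda)^{i-n}R(\theta,\lambda)
  =:I(\theta).
\]
Since $j'-j\in\varrho\mathbb{Z}$, the left side of~(\ref{laplace}) equals
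\begin{equation}\label{fourier}
  \frac{\varrho}{2\pi\mu}\int_{-\pi/\varrho}^{\pi/\varrho}
  \operatorname{Re}I(\theta)\,\mathrm{d}\theta .
\end{equation}

Choose a step $(1,l_{0})$. Any step $(k,l)$, followed by $1-k$ copies of
$(1,l_{0})$, is a first passage to the column $1$. So $Y_{T}-l_{0}$ takes each
of the values $l-kl_{0}$ with positive probability. These values include $0$ and
generate $\varrho\mathbb{Z}$, by Subsection~\ref{tilt}. Thus $|f(\theta,0)|<1$
for $0<|\theta|\leq\pi/\varrho$. By compactness, for any fixed $\epsilon>0$ the
part $|\theta|\geq\epsilon$ of~(\ref{fourier}) is exponentially small in $i$,
uniformly in the other parameters.

Near the origin, Taylor's formula and $|\lambda|\theta^{2}\leq\lambda^{2}+\theta^{4}$ give
\[
  \ln f=-\sigma^{2}\theta^{2}/2+\imath(\kappa_{1}\theta\lambda+\kappa_{2}\theta^{3})
        +\OO(\theta^{4}+\lambda^{2}),\qquad
  \ln R=\imath\kappa_{3}\theta+\OO(\theta^{2}+|\lambda|),
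\]
where $\kappa_{1},\kappa_{2},\kappa_{3}$ are real and bounded. As
$\theta^{2}\leq i\theta^{4}+1/i$ and $|\lambda|\leq i\lambda^{2}+1/i$, we get
$I(\theta)=\exp(-i\sigma^{2}\theta^{2}/2+\imath\alpha+\beta)$ for
$|\theta|\leq\epsilon$, with $\alpha$ real and
\[
  \alpha=\OO\big((m+i|\lambda|)|\theta|+i|\theta|^{3}\big),\qquad
  \beta=\OO\big(i\theta^{4}+i\lambda^{2}+1/i\big).
\]
For $\epsilon$ small, $|\beta|\leq i\sigma^{2}\theta^{2}/4+\OO(1)$. The
inequalities $|\cos\alpha-1|\leq\alpha^{2}$ and
$|e^{\beta}-1|\leq|\beta|e^{|\beta|}$ then yield
\[
  \operatorname{Re}I(\theta)=e^{-i\sigma^{2}\theta^{2}/2}
  +\OO\big((\alpha^{2}+|\beta|)\,e^{-i\sigma^{2}\theta^{2}/4}\big).
\]
On $[-\epsilon,\epsilon]$, the first term has integral
$\sqrt{2\pi/i}/\sigma$, up to an exponentially small error. Since
$\int\theta^{2k}e^{-i\sigma^{2}\theta^{2}/4}\mathrm{d}\theta=\OO(i^{-k-1/2})$
for $0\leq k\leq3$, the second has integral
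$\OO(i^{-1/2}(m^{2}/i+i\lambda^{2}))$. Inserting this in~(\ref{fourier})
proves~(\ref{laplace}).
\end{proof}

\section{Asymptotic of the Green functions}\label{green}

\subsection{A formula uniform in the direction}\label{uniform}

\begin{thm}\label{main}
Let $K>0$. As $i\to\infty$, uniformly over the admissible points $(i,j)$ with
$1\leq j\leq Ki$,
\begin{equation}\label{mainformula}
  G_{i,j}=\frac{\varrho}{s_{x}(j/i)^{i}s_{y}(j/i)^{j}}
  \left(\frac{C(j/i)F(j/i)}{\sqrt i}+\OO\Big(\frac{j}{i^{2}\sqrt i}\Big)\right).
\end{equation}
Moreover, $F(t)=t\,L(t)$ for a function $L$ that is smooth and positive on
$[0,\infty[$, so that the relative error in~(\ref{mainformula}) is $\OO(1/i)$.
\end{thm}

The hypotheses are symmetric in the two coordinates, so exchanging them covers
the rest of the quadrant. We first prove the corresponding statement for the
half-plane.

\begin{lem}\label{half}
Uniformly in $m\geq1$, we have
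$H_{n,m}=\varrho\,C(t)\,i^{-1/2}(1-r^{m})+\OO(m^{5}j\,i^{-5/2})$.
\end{lem}

\begin{proof}
The quantity $H_{n,m}$ is at most $1/\mu$, the mean number of visits of the free
walk to the column $i$. If $m>\sqrt i$, then $m^{5}j\,i^{-5/2}\geq1$ and there is
nothing more to prove. Let $m\leq\sqrt i$. Put $W=D-\delta i$ and, for a
function $g$ on $\Omega_{n,m}$,
\[
  \langle g\rangle=\frac{\sqrt i}{\varrho\,C(t)}\sum_{\omega\in\Omega_{n,m}}q(\omega)g(\omega).
\]
Apply Lemma~\ref{local} three times: with $\lambda=0$; with $\lambda=\pm1/\sqrt i$
and the inequality $u^{4}\leq24(e^{u}+e^{-u})$; with $\lambda=\pm1/i$ and the
inequality $u\leq e^{u}-1$. We obtain in turn
\begin{equation}\label{moments}
  \langle1\rangle=1+\OO(m^{2}/i),\qquad
  \langle W^{4}\rangle=\OO(i^{2}),\qquad
  \langle W\rangle=\OO(m^{2}).
\end{equation}

We now expand $\Pi$ around $\delta i$. As $i$ is large, $m\leq\delta i/4$. For
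$u\geq\delta i/2$, each factor $1-j/(u-l+j)$ of $\Pi(u)$ thus lies in $[0,1]$,
with first derivative $\OO(j/i^{2})$ and second derivative $\OO(j/i^{3})$. At
$u=\delta i$ it equals $r+\OO(mj/i^{2})$, because $r=\delta i/(\delta i+j)$.
Recalling that $j\leq Ki$, we get, for $u\geq\delta i/2$,
\[
  \Pi(\delta i)=r^{m}+\OO(m^{2}j/i^{2}),\qquad
  \Pi'(u)=\OO(mj/i^{2}),\qquad
  \Pi''(u)=\OO(m^{2}j/i^{3}).
\]
If $D\geq\delta i/2$, Taylor's formula and $W^{2}/i\leq1+W^{4}/i^{2}$ give
\begin{equation}\label{taylor}
  \Pi(D)=r^{m}+\Pi'(\delta i)\,W
  +\OO\left(\frac{m^{2}j}{i^{2}}\Big(1+\frac{W^{4}}{i^{2}}\Big)\right).
\end{equation}
This also holds if $D<\delta i/2$. Indeed, then $\delta i/2<|W|\leq\delta i$, so
the three explicit terms of~(\ref{taylor}) are $\OO(m)$, whereas
$m^{2}jW^{4}/i^{4}\geq m^{2}(\delta/2)^{4}$. From~(\ref{moments}),
(\ref{taylor}) and $1-r^{m}\leq mj/(\delta i)$, we deduce
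\[
  \langle1-\Pi(D)\rangle=1-r^{m}+\OO(m^{3}j/i^{2}).
\]
By Lemma~\ref{ballot}, the left side is $\sqrt i\,H_{n,m}/(\varrho\,C(t))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A path from $(n_{0},m_{0})$ to $(i,j)$ that avoids the horizontal axis either
avoids the vertical axis too, or meets it for the first time at an admissible
point $(0,m)$ with $m\geq1$. For the original walk, a path
$\omega\in\Omega_{n,m}$ has probability $x^{n-i}y^{m-j}q(\omega)$. Hence
\[
  x^{i}y^{j}G_{i,j}=x^{n_{0}}y^{m_{0}}H_{n_{0},m_{0}}
  -\sum_{m\geq1}\tilde h_{m}y^{m}H_{0,m}.
\]
Apply Lemma~\ref{half} to each term. By~(\ref{F}), the main terms add up to
$\varrho\,C(t)F(t)/\sqrt i$. The remainders add up to $\OO(j\,i^{-5/2})$, since
$y\leq s_{y}(K)<y_{3}$ and $\tilde h(y_{3})<\infty$ imply
$\sum_{m}m^{5}\tilde h_{m}y^{m}=\OO(1)$. This proves~(\ref{mainformula}).

As $1-r=t/(\delta+t)$, formula~(\ref{F}) reads $F(t)=t\,L(t)$, where
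\begin{equation}\label{L}
  (\delta+t)L(t)=x^{n_{0}}y^{m_{0}}(1+r+\cdots+r^{m_{0}-1})
  -\sum_{m\geq1}\tilde h_{m}y^{m}(1+r+\cdots+r^{m-1}).
\end{equation}
This function is smooth on $[0,\infty[$, because $ry\leq y<y_{3}$. To see that it
is positive, fix $t$ and move the initial state to $(n,m_{0})$, with $n$ now
large. By~(\ref{L}) and Lemma~\ref{lemF},
\[
  (\delta+t)L^{n,m_{0}}(t)\geq x^{n}y^{m_{0}}
  -s_{x}(\infty)^{n}y_{3}^{m_{0}}\sup_{m\geq1}m(y/y_{3})^{m},
\]
which is positive for all large $n$, since $x>s_{x}(\infty)$. The chain can go
from $(n_{0},m_{0})$ to such a point. If $p_{10}>0$ this is clear. If $p_{10}=0$,
then (H4) provides steps $(k,1)$ and $(k',-1)$ with $k,k'\geq0$ and $k+k'\geq1$,
and it suffices to alternate them in this order. Consequently
$G^{n_{0},m_{0}}_{i,j}\geq\eta\,G^{n,m_{0}}_{i,j}$ for some $\eta>0$ and all
$(i,j)$. Letting $i\to\infty$ and $j/i\to t$ in~(\ref{mainformula}), we find
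$L^{n_{0},m_{0}}(t)\geq\eta\,L^{n,m_{0}}(t)>0$.
\end{proof}

\subsection{The cases $\gamma\in\,]0,\pi/2[$ and $\gamma=0,\pi/2$}

The two results of~\cite{KR} are read off from Theorem~\ref{main}. In both,
$(i,j)$ goes to infinity through admissible points; at the other points
$G_{i,j}=0$.

\begin{cor}\label{interior}
Let $\gamma\in\,]0,\pi/2[$. If $t=j/i\to\tan(\gamma)$, then
\[
  G_{i,j}=\varrho\,
  \frac{s_{x}(t)^{n_{0}}s_{y}(t)^{m_{0}}-h(s_{x}(t))-\tilde h(s_{y}(t))-h_{00}}
       {s_{x}(j/i)^{i}s_{y}(j/i)^{j}}
  \left(\frac{C(t)}{\sqrt i}+\OO\Big(\frac{1}{i\sqrt i}\Big)\right).
\]
The numerator is positive. In it and in $C(t)$, one may replace $t$ by
$\tan(\gamma)$ at the cost of a factor $1+\OO(|j/i-\tan(\gamma)|)$.
\end{cor}

\begin{cor}\label{axis}
The number $V=m_{0}s_{x}(0)^{n_{0}}s_{y}(0)^{m_{0}-1}-\tilde h'(s_{y}(0))$ is
positive. If $j\geq1$ and $j/i\to0$, then
\[
  G_{i,j}=\frac{\varrho\,C_{0}V}{s_{x}(j/i)^{i}s_{y}(j/i)^{j}}
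  \left(\frac{j}{i\sqrt i}+\OO\Big(\frac{j^{2}}{i^{2}\sqrt i}\Big)\right),
  \qquad C_{0}=\frac{C(0)s_{y}(0)}{\delta(0)}.
\]
The case $j/i\to\infty$ is obtained by exchanging the coordinates.
\end{cor}

\begin{proof}[Proof of Corollaries~\ref{interior} and~\ref{axis}]
The first is immediate, $C$ and $F$ being smooth and positive on $]0,\infty[$.
For the second, $r=1$ at $t=0$, so~(\ref{L}) gives
$\delta(0)L(0)=s_{y}(0)V$. Hence $V>0$ and $C(t)F(t)=C_{0}Vt+\OO(t^{2})$.
\end{proof}

\begin{rem}\label{compare}\rm
Let us put the constants in the form they have in~\cite{KR}. Write
\[
  Q(x,y)=xy(P(x,y)-1)=a(x)y^{2}+b(x)y+c(x)
  =\tilde a(y)x^{2}+\tilde b(y)x+\tilde c(y),
\]
$d=b^{2}-4ac$, $\tilde d=\tilde b^{2}-4\tilde a\tilde c$ and
$X_{1}=(-\tilde b+\tilde d^{1/2})/(2\tilde a)$. At $(x,y)=(s_{x}(t),s_{y}(t))$ we
have $\partial_{x}Q=\mu y>0$, so $x=X_{1}(y)$ and $\mu=\tilde d(y)^{1/2}/y$. The
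function $\chi(z)=X_{1}(yz)z^{t}/x$ satisfies
$\sum q_{kl}\chi(z)^{k}z^{l-tk}=1$ near $z=1$. Differentiating twice gives
$\chi'(1)=0$ and $\chi''(1)=-\sigma^{2}$. Thus
\[
  C(t)=(2\pi)^{-1/2}\,\tilde d(y)^{-1/2}\,y\,(-\chi''(1))^{-1/2}.
\]
The equality $\chi'(1)=0$ means $t=-yX_{1}'(y)/X_{1}(y)$. Differentiating it at
$t=0$, where $X_{1}'(y)=0$ and $\sigma^{2}=(q_{+}+q_{-})/\mu=2\delta$, we find
$s_{y}'(0)=s_{y}(0)/(2\delta(0))$. Therefore
\[
  C_{0}=2s_{y}'(0)C(0)=\Big(\frac2\pi\Big)^{1/2}
  \frac{s_{y}'(0)s_{x}(0)^{1/2}}{\big(-\tilde d(s_{y}(0))X_{1}''(s_{y}(0))\big)^{1/2}},
\]
and Corollary~\ref{axis} is exactly Theorem~26 of~\cite{KR}.

Corollary~\ref{interior} is Theorem~24 of~\cite{KR}, with three corrections to
its printed form. The exponent of $\tilde d$ in the constant is $-1/2$ and not
$-1$. The parity condition and the factor $\varrho$ are needed there, as they
are in Theorem~26. Lastly, that theorem evaluates $CF$ at $\tan(\gamma)$ while
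keeping the remainder $\OO(i^{-3/2})$. By~(\ref{mainformula}), this is true
precisely along the paths on which $(CF)(j/i)-(CF)(\tan(\gamma))=\OO(1/i)$, for
instance if $j=i\tan(\gamma)+\OO(1)$. Along a general path, this remainder
requires evaluating $CF$ at $j/i$, as we do.
\end{rem}

\section{Asymptotic of the absorption probabilities}\label{absorption}

The case $j=1$ of Corollary~\ref{axis} gives Proposition~21 of~\cite{KR}, with a
remainder.

\begin{prop}\label{absorb}
As $i\to\infty$, the point $(i,0)$ being admissible,
\[
  h_{i}=\varrho\,\frac{(-x_{3}d'(x_{3}))^{1/2}}{4\sqrt\pi\,a(x_{3})}\,
  \frac{V}{i^{3/2}x_{3}^{i}}\,\big(1+\OO(1/i)\big),
\]
where $V$ is as in Corollary~\ref{axis} and $s_{y}(0)=(c(x_{3})/a(x_{3}))^{1/2}$.
\end{prop}

\begin{proof}
In this proof $y$, $\mu$, $\sigma$ and $q_{\pm}$ are taken at $t=0$. Since
$s_{x}=X_{1}(s_{y})$ and $X_{1}'(y)=0$, we have $s_{x}'(0)=0$, whence
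$s_{x}(1/i)^{i}s_{y}(1/i)=x_{3}^{i}y\,(1+\OO(1/i))$. Decomposing according to
the last step and using Corollary~\ref{axis}, we get
\[
  h_{i}=\sum_{k}p_{k,-1}G_{i-k,1}
  =\varrho\,q_{-}C_{0}V\,i^{-3/2}x_{3}^{-i}\big(1+\OO(1/i)\big).
\]
It remains to compute $q_{-}C_{0}=y/(\sigma\sqrt{2\pi})$. The numbers
$q_{+}=a(x_{3})y/x_{3}$ and $q_{-}=c(x_{3})/(x_{3}y)$ are equal, which gives the
value of $y$. At $(x_{3},y)$, both $Q$ and $\partial_{y}Q=2ay+b$ vanish.
Differentiating $4aQ=(2ay+b)^{2}-d$ with respect to $x$ thus gives
$4a(x_{3})\mu y=-d'(x_{3})$. Hence
$\sigma^{2}=2q_{+}/\mu=8a(x_{3})^{2}y^{2}/(-x_{3}d'(x_{3}))$, and the result
follows.
\end{proof}

\begin{rem}\rm
Let $(n_{1},m_{1})$ be a second admissible initial state. By Theorem~\ref{main},
uniformly over the admissible points with $1\leq j\leq Ki$,
\[
  \frac{G^{n_{0},m_{0}}_{i,j}}{G^{n_{1},m_{1}}_{i,j}}
  =\frac{L^{n_{0},m_{0}}(j/i)}{L^{n_{1},m_{1}}(j/i)}+\OO(1/i).
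\]
With the symmetric statement, this shows that the Martin kernel converges in
every direction $\gamma\in[0,\pi/2]$ and that its limit is continuous in
$\gamma$, endpoints included, as was found in~\cite{IL} and~\cite{KR}.
\end{rem}

\end{document}
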